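# Port-Based Teleportation of Interventions and Asymptotically Optimal Storage and Retrieval of Quantum Superchannels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Probabilistic storage-and-retrieval (pSAR) of a quantum superchannel encodes $N$ calls to an unknown multi-time process in a quantum state and later reproduces the process exactly, with its slots open for intervention. Success probability tending to one was known only for unitary superchannels, and the optimal rate was unknown. We construct a multi-time version of port-based teleportation that retrieves *every* definite-causal superchannel with probability exactly $N/(N+\nu)$, where $\nu$ is the dimension of the set of intervention strategies. The constant $\nu$ is asymptotically optimal when the last output is sufficiently large. For unitary superchannels of any type, we prove that the maximum success probability is $1-\nu_{\mathrm U}/N+o(1/N)$, where $\nu_{\mathrm U}$ is their number of real parameters. It also follows from our analysis that ordinary port-based teleportation is suboptimal for unitary staircases, and that retrospective intervention has a strictly positive cost at order $1/N$.

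## 1 Introduction

A quantum computation may be available as a black box before its input is known. The no-programming theorem [1] rules out recording it in a finite memory from which it can be replayed exactly and with certainty. One must accept either an approximation [2] or a heralded failure, and the latter choice defines pSAR.

For channels, this task is well understood. Sedlák *et al.* [3] showed that $N$ calls to a $d$-dimensional unitary allow retrieval with maximum probability $N/(N+d^2-1)$. Port-based teleportation (PBT) [4,5] attains this value for arbitrary channels, and qubit phase gates allow the larger value $N/(N+1)$ [6]. Recent works treat approximate retrieval of isometries and channels [7,8] and the memory needed for exact retrieval of measurements [9].

Yokojima, Miyazaki and Murao [10] extended pSAR to superchannels. Here the retrieval circuit must release each output before it receives the next input, and PBT does not apply directly. Their partial teleportation protocol handles all superchannels, but its success probability saturates below one. Their staircase backstitch reaches one asymptotically, but it requires unitarity and its rate was not derived. They found the optimum for $N=1$ and studied $N\le3$ numerically. They asked whether non-unitary superchannels admit asymptotically certain pSAR, which protocol is optimal for large $N$, and whether some variant of PBT can serve several slots.

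In this work, we answer these three questions. For port dimensions $(d_0,\dots,d_{2K+1})$, and memory dimensions $m_k$ in the unitary case, define

$$
\nu=\sum_{k=0}^K(d_0d_1\cdots d_{2k-1})^2(d_{2k}^2-1),\qquad 
\nu_{\mathrm U}=\sum_{k=0}^K m_{k-1}^2(d_{2k}^2-1). \tag{1}
$$

We retrieve arbitrary superchannels with probability $N/(N+\nu)$ for every $N$. For unitary superchannels, we show that the minimum failure probability is $(\nu_{\mathrm U}+o(1))/N$. We also prove that retrospective intervention has a cost, as the numerical results of [10] suggested. All protocols use the sequential storage model of [10], and their success probabilities do not depend on the stored superchannel.

Section 2 expresses pSAR in terms of intervention strategies. Section 3 presents two protocols. Section 4 gives a matching bound and determines the asymptotic success probabilities. Section 5 lists the questions that remain. Technical proofs are in the appendices.

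## 2 Formalizing pSAR

### 2.1 Superchannels, staircases and testers

A $K$-slot superchannel of type $(d_0,\dots,d_{2K+1})$ is a sequence of channels, called teeth. Tooth $k$ maps $\mathcal M_{k-1}\otimes\mathcal H_{2k}$ to $\mathcal M_k\otimes\mathcal H_{2k+1}$, where $\dim\mathcal H_l=d_l$, the memories are inaccessible, and $\mathcal M_{-1}=\mathcal M_K=\mathbb C$. Its Choi operator $C=C^{(K)}\ge0$ on $\mathcal H=\bigotimes_l\mathcal H_l$ is a *deterministic comb*:

$$
\operatorname{Tr}_{2k+1}C^{(k)}=C^{(k-1)}\otimes I_{2k},\qquad C^{(-1)}=1. \tag{2}
$$

Its *staircase* is the channel from all inputs to all outputs with the same Choi operator. We write $D=d_0d_2\cdots d_{2K}$ and assume $D\ge2$.

A superchannel is *unitary* if its teeth are unitaries $U_0,\dots,U_K$. Then $m_k=\dim\mathcal M_k$ satisfies $m_kd_{2k+1}=m_{k-1}d_{2k}$, and $C=|v\rangle\langle v|$ with $\|v\|^2=D$. We denote the compact set of these vectors $v$ by $X$.

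A strategy that prepares the first input and intervenes at the slots is described by a *tester*, an operator $\Gamma=\Gamma^{(K)}\otimes I_{2K+1}\ge0$ with

$$
\operatorname{Tr}_{2k}\Gamma^{(k)}=\Gamma^{(k-1)}\otimes I_{2k-1}\quad(k\ge1),\qquad \operatorname{Tr}\Gamma^{(0)}=1. \tag{3}
$$

The testers form a compact convex set $\mathcal T$, with $\Gamma_0=I/D$ in its relative interior. Given $\Gamma^{(k-1)}$, Eq. (3) leaves $(d_0\cdots d_{2k-1})^2(d_{2k}^2-1)$ free parameters in $\Gamma^{(k)}$. Hence $\dim\mathcal T=\nu$. The testers of the staircase form the subset $\mathcal T_{\rm st}=\{\tau\otimes I\}$, where $\tau$ is a state of all inputs.

An *$N$-call tester* is a tester for the type repeated $N$ times. We use the following standard facts [11–13], with transposes absorbed into the testers.

* **(F1)** An operator $C\ge0$ is a deterministic comb if and only if $\operatorname{Tr}\Gamma C=1$ for all $\Gamma\in\mathcal T$. Positive operators that sum to a deterministic comb are the branches of a circuit with a final measurement.
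* **(F2)** For each $N$-call tester $S$, a sequential storage circuit maps combs $C_1,\dots,C_N$ to the state $S^{1/2}(C_1\otimes\cdots\otimes C_N)S^{1/2}$. Every sequential storage circuit is of this form, followed by a channel.
* **(F3)** Mixtures of $N$-call testers are $N$-call testers. If $R_a\ge0$ sum to an $n$-call tester and the $S_a$ are $N$-call testers, then $\sum_aR_a\otimes S_a$ is an $(n+N)$-call tester.

**Lemma 1.** Every nonnegative affine function on $\mathcal T$ has the form $\operatorname{Tr}B\Gamma$ with $B\ge0$. Moreover, every nonzero $P\ge0$ satisfies $P\le\lambda C$ for some deterministic comb $C$, where $\lambda=\max_{\Gamma\in\mathcal T}\operatorname{Tr}P\Gamma$.

*Proof.* The function extends linearly to the span of $\mathcal T$. The positive elements of this span are multiples of testers, and they include the positive definite $\Gamma_0$. Krein's extension theorem for positive functionals gives $B$. Applied to $\lambda-\operatorname{Tr}P\Gamma$, this gives $B\ge0$ such that $(P+B)/\lambda$ is a deterministic comb by (F1). ∎

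These statements also hold for $\mathcal T_{\rm st}$, which is the tester set of a type with no slots.

### 2.2 Storage-and-retrieval configurations

**Definition 1** ([10]). A storage circuit and a retrieval circuit realize pSAR of a class of superchannels with probability $p$ if, after $N$ sequential calls to any $C$ in the class, the success branch of the retrieval has Choi operator $pC$.

Let $\mathcal T_S$ be the testers available in one storage call, and let $\mathcal T_R$ be those that the retrieved object must accept. A *storage tester* is a multi-call tester for the access described by $\mathcal T_S$. We consider the three unitary configurations of [10] and one general configuration.

| Class and configuration | $\mathcal T_S$ | $\mathcal T_R$ | Maximum probability |
|---|---|---|---|
| All superchannels | $\mathcal T$ | $\mathcal T$ | $p_N^{\rm all}$ |
| Unitary, superchannel to superchannel | $\mathcal T$ | $\mathcal T$ | $p_N^{\tilde U\to\tilde U}$ |
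| Unitary, superchannel to staircase | $\mathcal T$ | $\mathcal T_{\rm st}$ | $p_N^{\tilde U\to U}$ |
| Unitary, staircase to staircase | $\mathcal T_{\rm st}$ | $\mathcal T_{\rm st}$ | $p_N^{U\to U}$ |

In every case, $\Gamma_0\in\mathcal T_R\subseteq\mathcal T_S$.

### 2.3 pSAR formalized by testers

Let $\Pi_N$ project onto the span of the supports of $C^{\otimes N}$, with $C$ in the class. Write $A\simeq B$ if $\Pi_N(B-A)\Pi_N=0$, and $A\lesssim B$ if $\Pi_N(B-A)\Pi_N\ge0$. Both relations are preserved by tensoring with a positive operator. For the class of all superchannels, $\Pi_N=I$. For the unitary class, permuting tensor factors does not change an operator up to $\simeq$.

**Lemma 2.** Let $S$ be an $N$-call storage tester, and let $\Phi_j:\mathcal L(\mathcal H)\to\mathcal L(\mathcal H^{\otimes N})$ be finitely many completely positive (CP) maps with

$$
\sum_j\Phi_j(\Gamma')\simeq S\qquad\text{for all }\Gamma'\in\mathcal T_R .
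$$

Then there are storage and retrieval circuits whose branch $j$ has Choi operator $\Phi_j^*(C_1\otimes\cdots\otimes C_N)$, whenever this product of stored combs is supported in the range of $\Pi_N$.

*Proof.* Put $\hat S=\Pi_NS\Pi_N$ and $\mathcal M=\operatorname{supp}\hat S$. By (F2) and the polar decomposition of $S^{1/2}\Pi_N$, the storage can prepare $\hat S^{1/2}(\bigotimes_iC_i)\hat S^{1/2}$ on $\mathcal M$.

Since $\Gamma_0$ is positive definite, the maps $\Pi_N\Phi_j(\cdot)\Pi_N$ take values in $\mathcal L(\mathcal M)$. With the inverse taken on $\mathcal M$, define $\Psi_j=\hat S^{-1/2}\Phi_j(\cdot)\hat S^{-1/2}$. Then $\sum_j\Psi_j(\Gamma')=I_{\mathcal M}$ on $\mathcal T_R$.

By (F1), $\sum_j\Psi_j^*$ sends every state of $\mathcal M$ to a deterministic comb of the retrieved type. By linearity, its Choi operator satisfies (2) with $\mathcal M$ adjoined to the first input. The CP maps $\Psi_j^*$ are therefore the branches of a retrieval circuit. Applying them to the stored state gives the claim. ∎

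For an operator-valued affine function $F$ on $\mathcal T_R$, write $F(\Gamma')\prec A$ if $F(\Gamma')+\Phi(\Gamma')\simeq A$ on $\mathcal T_R$ for some CP map $\Phi$.

The value of a CP map at $\Gamma_0$ bounds its norm, so the restrictions of CP maps to $\mathcal T_R$ form a closed convex cone. Thus $\prec$ is preserved by sums and integrals. It is also preserved by tensoring with a positive operator and by increasing $A$ in the order $\lesssim$. For a real affine function $\ell$ on $\mathcal T_R$, Lemma 1 gives

$$
\ell\le b,\ P\ge0\ \Longrightarrow\ \ell P\prec bP;\qquad\quad
|\ell|\le b,\ \pm Q\le P\ \Longrightarrow\ \ell Q\prec bP. \tag{4}
$$

The second rule follows from $2(bP-\ell Q)=(b-\ell)(P+Q)+(b+\ell)(P-Q)$.

## 3 Protocols for superchannel pSAR

### 3.1 Protocol 1: port-based teleportation of interventions

The storage applies one strategy to all $N$ black boxes, in a coherent superposition over all strategies. Its tester is

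$$
S_N=\frac1{\operatorname{vol}\mathcal T}\int_{\mathcal T}\Gamma^{\otimes N}\,d\Gamma ,
$$

where $d\Gamma$ is Lebesgue measure on the affine hull of $\mathcal T$.

**Theorem 1.** For every type and every $N\ge1$, the storage $S_N$ admits a retrieval superchannel with outcomes $0,1,\dots,N$ and the following property. If arbitrary superchannels $C_1,\dots,C_N$ are stored, then branch $i\ge1$ has Choi operator $C_i/(N+\nu)$. In particular, pSAR of all superchannels is possible with probability

$$
p=\frac N{N+\nu}.
$$

*Proof.* Fix $\Gamma'\in\mathcal T$. Consider the vector field $\Gamma-\Gamma'$ on $\mathcal T$, multiplied by any matrix entry of $\Gamma^{\otimes N}$. By the product rule, its divergence is the corresponding entry of

$$
(\nu+N)\,\Gamma^{\otimes N}-\sum_{i=1}^N\Gamma^{\otimes(i-1)}\otimes\Gamma'\otimes\Gamma^{\otimes(N-i)}.
$$

Let $\mathbf n(\Gamma)$ be the outer unit normal of $\mathcal T$, which exists almost everywhere on the boundary. The divergence theorem gives

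$$
(N+\nu)S_N=\sum_{i=1}^N\Phi_i(\Gamma')+\Phi_0(\Gamma'), \tag{5}
$$

where

$$
\Phi_i(\Gamma')=\int_{\mathcal T}\Gamma^{\otimes(i-1)}\otimes\Gamma'\otimes\Gamma^{\otimes(N-i)}\frac{d\Gamma}{\operatorname{vol}\mathcal T},\qquad
\Phi_0(\Gamma')=\int_{\partial\mathcal T}\langle\mathbf n(\Gamma),\Gamma-\Gamma'\rangle\,\Gamma^{\otimes N}\frac{d\sigma}{\operatorname{vol}\mathcal T}.
$$

For $i\ge1$, this formula defines a CP map on all of $\mathcal L(\mathcal H)$. By convexity, $\langle\mathbf n(\Gamma),\Gamma-\Gamma'\rangle$ is a nonnegative affine function of $\Gamma'\in\mathcal T$. Lemma 1 and the closedness noted above show that $\Phi_0$ is also the restriction of a CP map.

Divide (5) by $N+\nu$ and apply Lemma 2. Since $\operatorname{Tr}\Gamma C_j=1$ for every tester, $\Phi_i^*(C_1\otimes\cdots\otimes C_N)=C_i$. ∎

The whole sequence of interventions is thus teleported to a single port, which the final measurement identifies. For $K=0$ we have $\nu=d_0^2-1$, and we recover the optimal PBT probability [4,5].

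**Remark 1.** For the type $(4,2,2,4)$, Theorem 1 gives $N/(N+207)$, whereas partial teleportation gives $N/[4(N+15)]$. The crossover anticipated in [10] therefore occurs no later than $N=50$.

### 3.2 Moment bodies

Near a given unitary superchannel, only $\nu_{\mathrm U}$ coordinates of a tester matter to first order. We now identify them.

Let $v:\mathbb C^r\to\mathcal H$ be entire, with $|v(\theta)\rangle\langle v(\theta)|$ a deterministic comb for real $\theta$. Define

$$
x_j(\Gamma)=-i\langle v(0)|\Gamma|\partial_jv(0)\rangle .
$$

These numbers are real on testers, because $\langle v(\theta)|\Gamma|v(\theta)\rangle=1$. For real arguments,

$$
\langle v(\theta)|\Gamma|v(\theta')\rangle=1+i(\theta'-\theta)\cdot x(\Gamma)+O(|\theta|^2+|\theta'|^2). \tag{6}
$$

We call $\Omega_S=x(\mathcal T_S)$ and $\Omega_R=x(\mathcal T_R)$ the *moment bodies*. The family $v$ is *regular* if $x(\Gamma_0)=0$ and $\Omega_R$ has nonempty interior in $\mathbb R^r$. In that case $0\in\operatorname{int}\Omega_R$.

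For convex bodies $W\subseteq\Omega\subset\mathbb R^r$, let $h_W(a)=\max_{y\in W}a\cdot y$ and

$$
\kappa(\Omega,W)=\inf_\varphi\int h_W(-\nabla\varphi(y))\,dy . \tag{7}
$$

The infimum runs over smooth probability densities with compact support in $\operatorname{int}\Omega$. This is an anisotropic form of Cheeger's constant [14]. The next lemma is elementary convex geometry, and its lower bound is the divergence argument familiar from isoperimetry [15].

**Lemma 3.** We have $\kappa(\Omega,\Omega)=r$, and $\kappa(\Omega,W)<r$ if $W\ne\Omega$.

*Proof.* For admissible $\varphi$, $\int h_\Omega(-\nabla\varphi)\ge-\int y\cdot\nabla\varphi=r$.

Conversely, take a convex body $A\subseteq\Omega$, shrink it slightly, and mollify its normalized indicator. Sublinearity of $h_W$ gives

$$
\kappa(\Omega,W)\le\frac1{\operatorname{vol}A}\int_{\partial A}h_W(\mathbf n)\,d\sigma,
\qquad\text{while}\qquad
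\int_{\partial A}h_A(\mathbf n)\,d\sigma=r\operatorname{vol}A .
$$

The choice $A=\Omega$ proves the first claim. If $W\ne\Omega$, choose a closed ball $B\subset\Omega\setminus W$ and let $A=\operatorname{conv}(W\cup B)$. Then $h_W\le h_A$, with strict inequality on a spherical cap of $\partial A$ of positive area. ∎

Now fix unitary teeth $U=(U_0,\dots,U_K)$. Let $\{G_{kj}\}_j$ be a basis of the Hermitian operators on $\mathcal M_{k-1}\otimes\mathcal H_{2k}$ whose partial trace over $\mathcal H_{2k}$ vanishes. There are $\nu_{\mathrm U}$ such operators in total. Let $v_U(\theta)$ be the Choi vector with teeth $U_k\exp(i\sum_j\theta_{kj}G_{kj})$.

**Lemma 4.** The family $v_U$ is regular in all three unitary configurations. The vector $x(\Gamma)$ determines the states $\rho_k$ of $\mathcal M_{k-1}\otimes\mathcal H_{2k}$ that enter the teeth when $\Gamma$ is connected to $U$.

*Proof.* The left side of (6) is the overlap of the final states of a purified strategy. Differentiation gives $x_{kj}(\Gamma)=\operatorname{Tr}\rho_kG_{kj}$. The marginal of $\rho_k$ on $\mathcal M_{k-1}$ equals that of $U_{k-1}\rho_{k-1}U_{k-1}^\dagger$, so $x(\Gamma)$ determines the $\rho_k$ recursively. For $\Gamma_0$, they are all maximally mixed and $x=0$.

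Perturb the maximally mixed staircase input by $V^\dagger G_{kj}V$, where $V=U_{k-1}\cdots U_0$ and identities are implicit. This changes $\rho_k$ by a positive multiple of $G_{kj}$ and leaves $\rho_0,\dots,\rho_{k-1}$ unchanged. The response of $x$ is block triangular and invertible, so $x(\mathcal T_{\rm st})$ has nonempty interior. ∎

For each unitary configuration, define

$$
\kappa_*=\sup_U\kappa\big(\Omega_S(U),\Omega_R(U)\big)\le\nu_{\mathrm U}.
$$

### 3.3 Protocol 2: localized teleportation

The second protocol spends a constant number $n$ of calls on a rough estimate, as in two-stage state estimation [16]. It uses the other calls in a superposition of strategies adapted to the estimated moment body. The estimate only selects the storage strategy, and the retrieval remains exact.

In the first stage, we prepare $n$ Choi states and apply the standard covariant measurement on the symmetric subspace [17]. Its outcome is a unit vector $w\in\mathcal H$. A set $O$ of outcomes corresponds to

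$$
R_n(O)=g_nD^{-n}\int_O|w\rangle\langle w|^{\otimes n}dw,\qquad g_n=\dim\operatorname{Sym}^n\mathcal H ,
$$

where $dw$ is the uniform probability measure. The whole sphere gives $D^{-n}P_{\rm sym}\simeq\Gamma_0^{\otimes n}$.

The following lemmas treat outcomes near and far from $X/\sqrt D$. They are proved in Appendix A.

**Lemma 5.** Let $u\in X/\sqrt D$ and $\eta>0$. There are an open neighborhood $O$ of $u$, an integer $q$ and a constant $\Lambda$ with the following property. For all large $N$, there are storage testers $t$ with $N-1$ calls and $S',S''$ with $N$ calls such that, for every $w\in O$,

$$
N\,E_w\otimes t\otimes\Gamma'\prec(N+\kappa_*+2\eta)\,E_w\otimes S'+\Lambda\,(I-E_w)\otimes S'',\qquad E_w=|w\rangle\langle w|^{\otimes q}. \tag{8}
$$

**Lemma 6.** Let $O_0$ be a compact set of unit vectors disjoint from $X/\sqrt D$. There are $n$-call staircase testers $T_n$ and numbers $\delta_n\to0$ with $R_n(O_0)\lesssim\delta_nT_n$.

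**Theorem 2.** In each unitary configuration, $\limsup_{N\to\infty}N(1-p_N)\le\kappa_*$.

*Proof.* Fix $\eta>0$. Cover $X/\sqrt D$ by finitely many neighborhoods from Lemma 5, and let $O_0$ be the complement of their union. Remove overlaps to obtain a measurable partition $O_0,O_1,\dots,O_A$ of the sphere. For $a\ge1$, denote the data of Lemma 5 by $q_a,\Lambda_a,t_a,S'_a,S''_a$.

For $a=0$, use Protocol 1 with the tester set $\mathcal T_S$. Equation (5) and permutation symmetry give storage testers with $Nt_0\otimes\Gamma'\prec(N+\nu)S'_0$.

Put $\bar t=\sum_{a\ge0}R_n(O_a)\otimes t_a$. Then $\operatorname{Tr}[\bar t\,C^{\otimes(n+N-1)}]=1$ for every unitary superchannel $C$.

Tensor (8) with $g_nD^{-n}|w\rangle\langle w|^{\otimes(n-q_a)}$ and integrate over $O_a$. In the last term, enlarge the domain to the whole sphere and use

$$
g_nD^{-n}\int|w\rangle\langle w|^{\otimes(n-q)}\otimes(I-E_w)\,dw\simeq\Big(\frac{g_n}{g_{n-q}}-1\Big)\Gamma_0^{\otimes n}.
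$$

Summing over $a$ and applying Lemma 6, we obtain

$$
N\bar t\otimes\Gamma'\prec(N+\kappa_*+2\eta)\sum_{a\ge0}R_n(O_a)\otimes S'_a+\nu\delta_n\,T_n\otimes S'_0+\sum_{a\ge1}\Lambda_a\Big(\frac{g_n}{g_{n-q_a}}-1\Big)\Gamma_0^{\otimes n}\otimes S''_a .
$$

The first sum becomes a storage tester by (F3) after we add $D^{-n}(I-P_{\rm sym})\simeq0$ to $R_n(O_0)$. The remaining terms are multiples of storage testers. Their total weight is independent of $N$ and tends to zero as $n\to\infty$, because $g_n$ is a polynomial in $n$.

Fix $n$ so that this weight is at most $\eta$. For all large $N$, convexity then gives an $(n+N)$-call storage tester $S$ with

$$
N\bar t\otimes\Gamma'\prec(N+\kappa_*+3\eta)S .
$$

Lemma 2 yields pSAR from $n+N$ calls with probability exactly $N/(N+\kappa_*+3\eta)$. Let $N\to\infty$, and then $\eta\to0$. ∎

## 4 Maximum success probability

### 4.1 An isoperimetric bound

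**Theorem 3.** Suppose that the stored class contains a regular family with moment bodies $\Omega_S$ and $\Omega_R$. Then every sequence of $N$-call pSAR protocols satisfies

$$
\liminf_{N\to\infty}N(1-p_N)\ge\kappa(\Omega_S,\Omega_R).
$$

The proof is in Appendix B. Its idea is that, as a function of $N\theta$, the stored state asymptotically has Fourier spectrum in $\Omega_S$. By (6), a retrieved call shifts this spectrum by an arbitrary vector of $\Omega_R/N$, and the failure probability must cover the resulting mismatch. The use of band limitation follows Górecki *et al.* [18], who applied it to phase estimation.

### 4.2 Optimal pSAR of general superchannels

**Theorem 4.** If $d_{2K+1}\ge d_0d_1\cdots d_{2K}$, then

$$
p_N^{\rm all}=1-\frac\nu N+o(1/N).
$$

*Proof.* Theorem 1 gives the lower bound on $p_N^{\rm all}$.

For the upper bound, let $\mathcal H'=\mathcal H_0\otimes\cdots\otimes\mathcal H_{2K}$. By the assumption on $d_{2K+1}$, there is a vector $\omega\in\mathcal H'\otimes\mathcal H_{2K+1}$ whose marginal on $\mathcal H'$ is the identity. Every tester satisfies $\operatorname{Tr}\Gamma^{(K)}=D':=d_1d_3\cdots d_{2K-1}$.

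Let $G_1,\dots,G_\nu$ be a basis of the real span of the differences of the operators $\Gamma^{(K)}$, and put

$$
v(\theta)=D'^{-1/2}\big(e^{i\sum_j\theta_jG_j}\otimes I\big)\omega .
$$

For real $\theta$, we have $\langle v(\theta)|\Gamma|v(\theta)\rangle=1$ on $\mathcal T$, so these are deterministic combs by (F1). The coordinates $x_j(\Gamma)=\operatorname{Tr}[\Gamma^{(K)}G_j]/D'$ vanish at $\Gamma_0$ and are injective on $\mathcal T$. The family is therefore regular with $r=\nu$. Theorem 3 and Lemma 3 complete the proof. ∎

**Remark 2.** The failure probability is $\Theta(1/N)$ whenever $d_{2K+1}\ge2$. Indeed, the class then contains superchannels that send one input qubit through an unknown unitary to the last output. The bound of [3] gives $p_N^{\rm all}\le N/(N+3)$.

### 4.3 Optimal pSAR of unitary superchannels and staircases

**Theorem 5.** For unitary superchannels of every type,

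$$
p_N^{\tilde U\to\tilde U}=1-\frac{\nu_{\mathrm U}}N+o(1/N),\qquad
p_N^{U\to U}=1-\frac{\nu_{\mathrm U}}N+o(1/N).
$$

Moreover, $p_N^{\tilde U\to U}=1-\kappa_*/N+o(1/N)$, with $\kappa_*$ evaluated for that configuration. If $K\ge1$ and $d_1,d_2,m_0\ge2$, then this $\kappa_*$ is strictly smaller than $\nu_{\mathrm U}$.

*Proof.* Apply Theorem 3 to each family $v_U$ of Lemma 4. Together with Theorem 2, this gives $N(1-p_N)\to\kappa_*$ in every configuration. When $\mathcal T_S=\mathcal T_R$, Lemma 3 gives $\kappa_*=\nu_{\mathrm U}$.

For the last claim, fix $U$. Choose a pure first input that $U_0$ maps to a maximally entangled state of qubit subspaces of $\mathcal M_0$ and $\mathcal H_1$. In the first slot, forward the qubit from $\mathcal H_1$ to $\mathcal H_2$. For this tester, $\rho_0$ is pure and $\rho_1$ is entangled.

For a staircase tester, purity of $\rho_0$ forces $\mathcal H_0$ to be uncorrelated with $\mathcal H_2$, so $\rho_1$ is a product state. Lemma 4 therefore gives $\Omega_R(U)\ne\Omega_S(U)$, and Lemma 3 gives $\kappa<\nu_{\mathrm U}$ at every $U$.

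Both bodies depend continuously on $U$, and a density admissible in (7) stays admissible under small changes of $U$. Hence $\kappa$ is upper semicontinuous on the compact set of teeth and attains its supremum. ∎

Ref. [10] measures the cost of retrospective intervention by $p_N^{\tilde U\to U}-p_N^{\tilde U\to\tilde U}$. Under the stated dimension conditions, this gap is $\Theta(1/N)$, the same order as the failure probability itself.

Collective PBT on a staircase has failure coefficient $D^2-1$, which exceeds $\nu_{\mathrm U}$ whenever $d_1,d_2\ge2$. The agreement with PBT observed in [10] for $K=1$ and $N\le2$ therefore does not persist. The table evaluates these formulas for some of the types studied there.

| Type | PBT coefficient $D^2-1$ (staircase only) | Optimal coefficient $\nu_{\mathrm U}$ |
|---|---|---|
| $(4,2,2,4)$ | 63 | 27 |
| $(6,2,2,6)$ | 143 | 62 |
| $(6,3,3,6)$ | 323 | 67 |
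| $(4,2,2,2,2,4)$ | 255 | 39 |

## 5 Conclusion

We have extended PBT from input states to complete intervention strategies. This gives exact retrieval of any definite-causal superchannel with probability $N/(N+\nu)$. For unitary superchannels, a localized version of the protocol and a matching bound show that the optimal failure probability is asymptotically the number of parameters divided by $N$.

Several questions remain open. We have not determined the optimum at fixed $N\ge2$ or an explicit bound on the $o(1/N)$ terms. For general superchannels with a small last output, the optimal coefficient may be below $\nu$. The superchannel-to-staircase coefficient is given by the variational formula (7), for which we have no closed form. Finally, our circuits come from the realization theorem for combs, and we make no claim about their gate complexity.

## Appendix A: Analysis of localized teleportation

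### A.1 An algebraic identity

Let $Z\subset\mathbb P(\mathcal H)$ consist of the vectors whose Schmidt rank between $\mathcal H_0\otimes\cdots\otimes\mathcal H_{2k+1}$ and the remaining ports is at most $m_k$, for every $k$. This is a projective variety defined by minors. By successive Schmidt decompositions, its points are exactly the nonzero Choi vectors whose teeth are arbitrary linear maps with memory dimensions $m_k$.

Fix $U$, and write $v=v_U$ and $u=v(0)/\sqrt D$. Let $\mathcal V$ be the real span of the differences of elements of $\mathcal T_S$, with basis $\{B_l\}$. By Lemma 4, $x$ maps $\mathcal V$ onto $\mathbb R^{\nu_{\mathrm U}}$. Let $\mathcal V_0$ be its kernel.

**Lemma 7.** For each $Y\in\mathcal V_0$ and all sufficiently large $q$, there are Hermitian operators $Q,A_l$ on $\mathcal H^{\otimes q}$ with

$$
Q\otimes Y\simeq\sum_lA_l\otimes B_l,\qquad \operatorname{Tr}QE_u=1,\qquad \operatorname{Tr}A_lE_u=0 .
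$$

*Proof.* The teeth on each side of cut $k$ compose to a unitary, whose Choi vector has marginal on $\mathcal M_k$ proportional to the identity. Hence $u$, and every nearby point of $Z$, has Schmidt ranks exactly $m_k$.

Such points are parametrized biregularly by the supports $L_k\subset L_{k-1}\otimes\mathcal H_{2k}\otimes\mathcal H_{2k+1}$ of their marginals, where $\dim L_k=m_k$ and $L_{-1}=\mathbb C$. These supports range over an open subset of a tower of Grassmannians. Thus $Z$ is smooth at $u$, with dimension

$$
\sum_{k=0}^Km_k(m_{k-1}d_{2k}d_{2k+1}-m_k)=\nu_{\mathrm U}.
$$

This is the usual count for tensors of fixed tensor-train rank [19].

If $\sum_jc_j\partial_jv(0)$ is proportional to $v(0)$, pairing with $\langle v(0)|B$ gives $c\cdot x(B)=0$ for all $B\in\mathcal V$, so $c=0$. Therefore $\theta\mapsto[v(\theta)]$ is a holomorphic chart of $Z$ at $u$.

For $B\in\mathcal V$, consider

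$$
F_B=\frac{\langle z|B|z'\rangle}{\langle z|u\rangle\langle u|z'\rangle},
$$

a regular function of $(\bar z,z')\in\bar Z\times Z$ near $(\bar u,u)$. Use the chart $z=v(\bar\alpha)$, $z'=v(\theta)$. The function $F_B$ vanishes for real $\alpha=\theta$, hence also for complex $\alpha=\theta$. By (6), its linear term is $i(\theta-\alpha)\cdot x(B)/D$.

In the ring of convergent power series, let $J$ be the ideal generated by the $\theta_j-\alpha_j$, and let $\mathfrak m$ be the maximal ideal. The $F_{B_l}$ lie in $J$, and their linear terms span $J/\mathfrak mJ$. They generate $J$ by Nakayama's lemma. Since $F_Y\in J$ has no linear term, it lies in $\mathfrak m\cdot(F_{B_l})_l$.

The analytic local ring is faithfully flat over the algebraic local ring, so ideal membership descends to the latter [20]. Clearing denominators gives the identity

$$
Q(\bar z,z')\langle z|Y|z'\rangle=\sum_lA_l(\bar z,z')\langle z|B_l|z'\rangle\qquad\text{on }\bar Z\times Z .
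$$

Here $Q$ and the $A_l$ are bihomogeneous polynomials of a common bidegree, with $Q(\bar u,u)=1$ and $A_l(\bar u,u)=0$.

Multiplication by powers of $\langle z|u\rangle$ and $\langle u|z'\rangle$ makes the bidegree $(q,q)$. The polynomials are then matrix elements of operators between $z^{\otimes q}$ and $z'^{\otimes q}$. Restricting to $z,z'\in X$ gives the relation $\simeq$, and taking Hermitian parts preserves it. ∎

### A.2 Proof of Lemma 5

**Choice of testers.** Choose $\varphi$ admissible in (7) with $\int h_{\Omega_R}(-\nabla\varphi)<\kappa_*+\eta$.

The map $x$ sends the relative interior of $\mathcal T_S$ onto $\operatorname{int}\Omega_S$. Gluing local affine right inverses with a partition of unity gives a smooth map $s$ from $\operatorname{int}\Omega_S$ into that relative interior, with $x(s(y))=y$.

Let $\beta$ be a smooth probability density on $\mathcal V_0$ with sufficiently small support. Draw $y$ from $\varphi$ and $z$ from $\beta$. Then $\Gamma=s(y)+z$ has a smooth density $f$ with compact support in the relative interior of $\mathcal T_S$. If $\mathcal V_0=0$, simply omit $z$. Define

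$$
\Theta_N(y)=\int\beta(z)\,(s(y)+z)^{\otimes N}dz,\qquad t=\int f(\Gamma)\,\Gamma^{\otimes(N-1)}d\Gamma .
$$

For $\Gamma'\in\mathcal T_R$, put $x'=x(\Gamma')$. Let $ds_y$ be the derivative of $s$, and let $\{Y_i\}$ be a basis of $\mathcal V_0$. Since $\Gamma'-\Gamma-ds_y(x'-y)$ is annihilated by $x$, we can write

$$
\Gamma'=\Gamma+ds_y(x'-y)+\sum_i\alpha_i(\Gamma,\Gamma')Y_i ,
$$

where the $\alpha_i$ are smooth in $\Gamma$ and affine in $\Gamma'$.

Permutation symmetry gives $N\Gamma^{\otimes(N-1)}\otimes B\simeq\partial_B\Gamma^{\otimes N}$ for $B\in\mathcal V$. Integrating by parts in $y$, we obtain $Nt\otimes\Gamma'\simeq F_1+F_2$, where

$$
F_1=\int\big[N\varphi+\operatorname{div}\big((y-x')\varphi\big)\big]\Theta_N(y)\,dy,\qquad
F_2=N\sum_i\int f\alpha_i\,\Gamma^{\otimes(N-1)}\otimes Y_i\,d\Gamma .
$$

**The term $F_1$.** The divergence is at most $\gamma:=\operatorname{div}(y\varphi)+h_{\Omega_R}(-\nabla\varphi)$. By (4),

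$$
F_1\prec\int\max(N\varphi+\gamma,0)\,\Theta_N(y)\,dy .
$$

The right side is a mixture of storage testers with total weight $N+\int\max(\gamma,-N\varphi)$. Since $\gamma$ vanishes wherever $\varphi$ does, dominated convergence shows that the last integral tends to $\int\gamma<\kappa_*+\eta$. For large $N$, there is therefore a storage tester $S^{(1)}$ with

$$
F_1\prec(N+\kappa_*+\eta)S^{(1)}. \tag{9}
$$

**The term $F_2$.** Apply Lemma 7 to all $Y_i$ with a common $q$, obtaining $Q_i$ and $A_{il}$. Then

$$
E_w\otimes Y_i\simeq(E_w-Q_i)\otimes Y_i+\sum_lA_{il}\otimes B_l=:\sum_le_{il}(w)\otimes B_l .
$$

The $e_{il}(w)$ are Hermitian and continuous in $w$, and $\operatorname{Tr}[e_{il}(u)E_u]=0$. A second integration by parts, now in $\Gamma$, removes the factor $N$:

$$
E_w\otimes F_2\simeq-\sum_{i,l}\int\partial_{B_l}(f\alpha_i)\;e_{il}(w)\otimes\Gamma^{\otimes N}d\Gamma . \tag{10}
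$$

Put

$$
b(\Gamma)=\sum_{i,l}\max_{\Gamma'\in\mathcal T_R}|\partial_{B_l}(f\alpha_i)|,\qquad M=1+\int b\,d\Gamma,\qquad \varepsilon=\eta/M .
$$

None of these depends on $N$. Choose $O$ so that $|\operatorname{Tr}[e_{il}(w)E_w]|\le\varepsilon/2$ for all $i,l$ and all $w\in O$.

Decompose $e=e_{il}(w)$ into blocks with respect to the rank-one projector $E_w$. The Cauchy–Schwarz inequality gives

$$
\pm e\le\varepsilon E_w+\big(\|e\|+2\|e\|^2/\varepsilon\big)(I-E_w)\le\varepsilon E_w+\Lambda_0(I-E_w),
$$

with $\Lambda_0$ independent of $i,l,w$. Choose a storage tester $S''$ with $\int b\,\Gamma^{\otimes N}d\Gamma\le MS''$. The second rule of (4), applied to (10), yields

$$
E_w\otimes F_2\prec\eta\,E_w\otimes S''+M\Lambda_0\,(I-E_w)\otimes S''.
$$

Add $E_w$ tensored with (9), and combine the two terms containing $E_w$ by convexity. This proves (8) with $\Lambda=M\Lambda_0$. ∎

### A.3 Proof of Lemma 6

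We first show that a unit vector $w\in Z$ belongs to $X/\sqrt D$ if $\langle w|\Gamma|w\rangle$ is constant on $\mathcal T_{\rm st}$.

The constancy means that $\sqrt D\,w$ is the Choi vector of an isometry, which is unitary because the total input and output dimensions agree. Since $w\in Z$, this unitary factors as $(I\otimes A)(W\otimes I_{2K})$, where $A$ is the last linear tooth and $W$ is the product of the earlier ones. Both are square, hence invertible. Unitarity gives

$$
I\otimes A^\dagger A=(WW^\dagger)^{-1}\otimes I_{2K}.
$$

Thus $A^\dagger A=g\otimes I_{2K}$ for some $g>0$ on $\mathcal M_{K-1}$. Moving $g^{1/2}$ into the preceding tooth makes both $A$ and $W$ unitary. Induction on $K$ proves the assertion.

Next, for each $w\in O_0$ we find an integer $q$, a number $c<1$ and a positive definite $\Gamma\in\mathcal T_{\rm st}$ with

$$
D^{-q}|w\rangle\langle w|^{\otimes q}\lesssim c\,\Gamma^{\otimes q}. \tag{11}
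$$

*Case (i): $w\notin Z$.* A minor of some degree $q$ vanishes on $X$ but not at $w$. Hence $c=\|\Pi_qw^{\otimes q}\|^2<1$, and (11) holds with $\Gamma=\Gamma_0$.

*Case (ii): $w\in Z$.* By the assertion above, some difference $B$ of staircase testers has $\langle w|B|w\rangle>0$. For small $\epsilon>0$, the tester $\Gamma=\Gamma_0+\epsilon B$ satisfies

$$
c:=\langle w|\Gamma^{-1}|w\rangle/D=1-\epsilon D\langle w|B|w\rangle+O(\epsilon^2)<1 .
$$

Then (11) holds with $q=1$.

After a slight increase of $c$, inequality (11) holds in a neighborhood of $w$. Finitely many such neighborhoods, with data $(q_a,c_a,\Gamma_a)$, cover $O_0$. Write $n=k_aq_a+r_a$ with $0\le r_a<q_a$. Taking tensor powers and using $D^{-1}|w\rangle\langle w|\le\Gamma_0$, we obtain

$$
R_n(O_0)\lesssim g_n\sum_ac_a^{k_a}\,\Gamma_a^{\otimes k_aq_a}\otimes\Gamma_0^{\otimes r_a}.
$$

The total weight $\delta_n=g_n\sum_ac_a^{k_a}$ tends to zero. ∎

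## Appendix B: Proof of Theorem 3

We may pass to a subsequence along which $N(1-p_N)$ converges to its limit inferior $c$, and assume $c<\infty$.

### B.1 The retrieval constraint

By (F2), after absorbing a channel into the retrieval, the stored state is $\psi(\theta)=S^{1/2}v(\theta)^{\otimes N}$. The success branch is a CP map from memory states to operators on $\mathcal H$. Let $A$ be its Stinespring operator. Success probabilities are at most one, so

$$
A^\dagger(I\otimes\Gamma')A\le I\qquad(\Gamma'\in\mathcal T_R). \tag{12}
$$

For real $\theta$, the retrieved operator has rank one. Hence $A\psi(\theta)=\chi(\theta)\otimes v(\theta)$ with $\|\chi(\theta)\|^2=p_N$. Define

$$
\Psi_N(\xi)=\psi(\xi/N),\qquad \Xi_N(\xi)=\chi(\xi/N)\otimes\Gamma_0^{1/2}v(\xi/N).
$$

Fix a real, smooth, compactly supported function $g$ on $\mathbb R^r$ with $\int g^2=1$. Put

$$
P_N(y)=(2\pi)^{-r}\Big\|\int g(\xi)e^{-i\xi\cdot y}\Psi_N(\xi)\,d\xi\Big\|^2,
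$$

and define $Q_N$ in the same way from $\Xi_N$. Plancherel's theorem gives $\int P_N=1$ and $\int Q_N=p_N$.

Evaluate (12) on the vector inside this norm. For $\Gamma'=\Gamma_0$, the result is $P_N\ge Q_N$. For general $\Gamma'$, with $x'=x(\Gamma')$, Eq. (6) and $x(\Gamma_0)=0$ give

$$
\langle A\Psi_N(\xi)|I\otimes\Gamma'|A\Psi_N(\xi')\rangle=\langle\Xi_N(\xi)|\Xi_N(\xi')\rangle\Big(1+\frac iN(\xi'-\xi)\cdot x'\Big)+O(N^{-2}),
$$

uniformly in $\Gamma'$ and in $\xi,\xi'\in\operatorname{supp}g$. Therefore

$$
P_N(y)-Q_N(y)\ge-\frac1N\,x'\cdot\nabla Q_N(y)-O(N^{-2}), \tag{13}
$$

uniformly in $y\in\mathbb R^r$ and $x'\in\Omega_R$.

Let $V:\mathbb R^r\to\Omega_R$ be smooth with compact support. Use (13) with $x'=V(y)$ on that support, and use $P_N\ge Q_N$ elsewhere. Integration gives

$$
N(1-p_N)\ge\int Q_N\operatorname{div}V-O(1/N)=\int P_N\operatorname{div}V-O(1/N). \tag{14}
$$

The last step uses $\int|P_N-Q_N|=1-p_N=O(1/N)$.

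### B.2 The storage constraint

For small complex $\theta$, Lemma 1 gives $|v(\theta)\rangle\langle v(\theta)|\le\lambda(\theta)C$, where $C$ is a deterministic comb of the type accepted by the storage and

$$
\lambda(\theta)=\max_{\Gamma\in\mathcal T_S}\langle v(\theta)|\Gamma|v(\theta)\rangle=1+2h_{\Omega_S}(-\operatorname{Im}\theta)+O(|\theta|^2).
$$

Since $\operatorname{Tr}SC^{\otimes N}=1$, we have $\|\psi(\theta)\|^2\le\lambda(\theta)^N$. On compact subsets of $\mathbb C^r$, it follows that

$$
\|\Psi_N(\xi)\|\le\exp\big(h_{\Omega_S}(-\operatorname{Im}\xi)+O(1/N)\big).
$$

By Montel's theorem, the kernels $\langle\Psi_N(\xi)|\Psi_N(\xi')\rangle$ converge locally uniformly along a further subsequence. The limit is positive semidefinite and holomorphic in $(\bar\xi,\xi')$. It is therefore the Gram kernel of an entire Hilbert-space-valued function $\Psi$. This function has norm one on $\mathbb R^r$ and satisfies

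$$
\|\Psi(\xi)\|\le\exp h_{\Omega_S}(-\operatorname{Im}\xi).
$$

The Paley–Wiener–Schwartz theorem [21] states that an entire function with this bound has Fourier transform supported in $\Omega_S$. We apply it to each component of $\Psi$.

Let $P^g$ be defined like $P_N$, with $\Psi$ in place of $\Psi_N$. It is a probability density, and $P_N\to P^g$ uniformly. Equation (14) gives

$$
\int P^g\operatorname{div}V\le c\qquad\text{for all }g\text{ and }V. \tag{15}
$$

### B.3 Removing the window

Take $g_L(\xi)=L^{-r/2}g(\xi/L)$ and fix $\delta>0$. We can write $g_L=g'+g''$, where $g'$ is a Schwartz function with Fourier support in the ball of radius $\delta$, and $\|g''\|_2\to0$ as $L\to\infty$.

The Fourier transform of $g'\Psi$ is supported within distance $\delta$ of $\Omega_S$. By Plancherel's theorem, the mass of $P^{g_L}$ outside this set is at most $\|g''\|_2^2$. A subsequence of the $P^{g_L}$ therefore converges weakly to a probability measure $\mu$ on $\Omega_S$. By (15), $\int\operatorname{div}V\,d\mu\le c$ for every $V$.

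Mollify $\mu$ at a small scale to obtain a smooth density $\varphi$. A mollified field $V$ still takes values in the convex set $\Omega_R$, so $-\int V\cdot\nabla\varphi\le c$ for every $V$. A partition of unity lets us choose $V(y)$ nearly optimal at every point, and hence

$$
\int h_{\Omega_R}(-\nabla\varphi)\le c .
$$

Given $\epsilon>0$, choose the scale so small that $\varphi$ is supported in the interior of $(1+\epsilon)\Omega_S$. The density $(1+\epsilon)^r\varphi((1+\epsilon)y)$ is then admissible in (7), and its value is at most $(1+\epsilon)c$. Letting $\epsilon\to0$ gives $\kappa(\Omega_S,\Omega_R)\le c$. ∎
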